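\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\aut}{\mathcal{A}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\class}{\mathcal{C}}
\newcommand{\ed}{\mathit{ed}}
\newcommand{\DFA}{\mathsf{DFA}}
\newcommand{\NFA}{\mathsf{NFA}}
\newcommand{\PDA}{\mathsf{PDA}}
\newcommand{\DPDA}{\mathsf{DPDA}}
\newcommand{\TED}{\mathsf{TED}}
\newcommand{\FED}{\mathsf{FED}}
\newcommand{\EXPTIME}{\textsf{ExpTime}}
\newcommand{\PSPACE}{\textsf{PSpace}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\topic}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\notion}[1]{\smallskip\noindent\textbf{#1}}

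\title{Edit Distance for Pushdown Automata\\ via Topological Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee, Henzinger, Ibsen-Jensen and Otop determined the complexity of the edit distance from a pushdown automaton to a finite automaton. Comparing the distance with a threshold is \EXPTIME-complete. Deciding whether it is finite is \EXPTIME-complete for non-deterministic targets and \coNP-complete for deterministic ones, and a finite distance is at most exponential. We give a short, self-contained proof of these results. Its core is one criterion: the distance is infinite exactly when a certain context-free grammar generates a topological order of the strongly connected components of the target. The proof of the criterion yields the exponential bound, and the \coNP{} algorithm guesses the order and parses it.
\end{abstract}

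\section{Introduction}

\topic{Edit distance.}
A language $L_1$ is within edit distance $k$ of a language $L_2$ if each word of $L_1$ can be turned into a word of $L_2$ by at most $k$ insertions, deletions and substitutions of letters. The \emph{threshold} problem $\TED$ asks whether this holds for a given $k$. The \emph{finiteness} problem $\FED$ asks whether it holds for some $k$.

\topic{Significance and models.}
For $k=0$ the question is language inclusion, so the distance measures how badly an implementation $L_1$ fails a specification $L_2$. We consider recursive implementations, given by deterministic or non-deterministic pushdown automata (DPDA, PDA). Specifications are given by finite automata (DFA, NFA).

\topic{Previous results.}
Benedikt, Puppis and Riveros~\cite{BPR11,BPR13} treated regular sources. There $\TED$ is \PSPACE-complete, while $\FED$ is \coNP-complete for DFA targets and \PSPACE-complete for NFA targets. Chatterjee, Henzinger, Ibsen-Jensen and Otop~\cite{CHIO17} treated pushdown sources. Their two main theorems are summarized in Table~\ref{tab} and stated in full as Theorems~\ref{th:TED} and~\ref{th:FED}. The \EXPTIME-completeness of the inclusion problem appears already in the work of Kasai and Iwata~\cite{KI93}.

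\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & target $\DFA$ & target $\NFA$\\ \hline
inclusion & polynomial time & \EXPTIME-complete\\ \hline
$\TED$ & \EXPTIME-complete & \EXPTIME-complete\\ \hline
$\FED$ & \coNP-complete & \EXPTIME-complete\\ \hline
\end{tabular}
\caption{Complexity for a source given by a DPDA or a PDA.}\label{tab}
\end{table}

\topic{Our contributions.}
We reprove both theorems in full, using only classical facts about grammars, alignments and Turing machines.
\begin{enumerate}
\item The main simplification concerns the upper bounds for $\FED$. The only earlier proof we know is that of~\cite{CHIO17}. It passes to safety automata and studies nested reachability operators, first on words and then on languages. It builds grammars for left languages, right languages and realizable sequences, shortens an exponential witness, and evaluates the operators through recurrent components. We replace this by a single criterion (Proposition~\ref{p:main}), proved by one induction and one greedy pass. The witness is a permutation of the components of the target, so it is short from the start, and it is checked by ordinary parsing.
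\item The three \EXPTIME{} lower bounds follow from one lemma, in which a grammar with one non-terminal performs and undoes moves of an alternating machine. No configurations are written out or compared, and the nearly-deterministic automata of~\cite{CHIO17} are not needed.
\end{enumerate}

\topic{Related work.}
Several ingredients are borrowed. Covering words by chains of components is the basis of~\cite{BPR13}. Blocking factors come from property testing; see~\cite{BFM25} and the references there. Our grammar adapts Zetzsche's grammar for simultaneous unboundedness~\cite[Section~6]{Zet16}. His grammar records the letters that can be pumped on either side of a non-terminal, whereas ours records the components that can be blocked there. Lemma~\ref{l:cut} is a streamlined form of the compact decomposition of~\cite{CHIO17}, and the concatenation argument in Lemma~\ref{l:dfa} has a counterpart in that paper. The algorithm for $\TED$ is the one of~\cite{BPR11,CHIO17}, presented as a subset construction.

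For the lower bounds, using one automaton per tape cell goes back to Kozen~\cite{Koz77}, and backtracking with a stack goes back to Cook~\cite{Cook71}. Results of the kind of Lemma~\ref{l:hard} are known~\cite{KI93,HLMS12,SW15}, and we claim no novelty for it. We prove it so that no part of the difficulty rests on a citation.

\section{Preliminaries}

\subsection{Words, languages and automata}

\notion{Automata.}
As in~\cite{CHIO17}, a PDA reads one letter per step, starts with an empty stack, can test the stack for emptiness, and accepts in a final state with an empty stack. A DPDA has one initial state and at most one move in each situation; missing moves may be directed to a rejecting sink. NFA and DFA are the versions without a stack. The size $|\aut|$ is the number of symbols in the description of $\aut$. \emph{Exponential} means $2^{p(\cdot)}$ for a polynomial $p$.

\notion{Grammars.}
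A context-free grammar is in \emph{normal form} if each production is $X\to YZ$ with non-terminals $Y,Z$, or $X\to a$ with $a\in\Sigma\cup\{\epsilon\}$. We use two textbook facts~\cite{HU79}. A PDA can be converted in polynomial time into an equivalent grammar in normal form. Whether a grammar and a finite automaton have a word in common is decidable in polynomial time; in particular, so is membership in the language of a given grammar.

A grammar is \emph{simple} if every right-hand side begins with a terminal, and different productions of the same non-terminal begin with different terminals. A simple grammar yields a DPDA of polynomial size, which keeps the unmatched part of the sentential form on its stack. On input $a$, it pops a top symbol $a$, and it replaces a top symbol $X$ by $\alpha$ if $X\to a\alpha$ is a production. A separate initial state treats the empty stack as the start symbol.

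\notion{Edit distance.}
Let $\ed(w,w')$ be the least number of single-letter insertions, deletions and substitutions that turn $w$ into $w'$. It equals the least cost of a left-to-right alignment of $w$ and $w'$~\cite{WF74}. Put
\[
\ed(w,L)=\inf_{w'\in L}\ed(w,w'),\qquad \ed(L_1,L_2)=\sup_{w\in L_1}\ed(w,L_2),
\]
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$. Given disjoint occurrences of non-empty factors in a word, one edit damages at most one of them. Hence:
\begin{equation}\label{eq:intact}
\parbox{0.85\textwidth}{if $w$ contains $k$ disjoint occurrences of a non-empty word and $\ed(w,w')<k$, then one of these occurrences survives intact in $w'$.}
\end{equation}
Surviving occurrences stay disjoint and keep their order.

\subsection{Problem statement}

Let $\aut_1\in\class_1$ and $\aut_2\in\class_2$ be automata from two given classes. The problem $\TED(\class_1,\class_2)$ has as further input a number $k$ in binary, and asks whether $\ed(\lang(\aut_1),\lang(\aut_2))\le k$. The problem $\FED(\class_1,\class_2)$ asks whether $\ed(\lang(\aut_1),\lang(\aut_2))<\infty$. It suffices to prove each upper bound for the most general classes concerned, and each lower bound for the least general ones.

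\section{Threshold edit distance from pushdown to regular languages}

\begin{theorem}[\cite{CHIO17}]\label{th:TED}
Let $\class_1\in\{\DPDA,\PDA\}$.
(1)~The problems $\TED(\class_1,\DFA)$ and $\TED(\class_1,\NFA)$ are \EXPTIME-complete.
(2)~Language inclusion from $\class_1$ in $\NFA$ is \EXPTIME-complete.
\end{theorem}

Section~\ref{s:TEDup} gives the algorithm, which covers inclusion as the case $k=0$. Section~\ref{s:TEDlow} gives both hardness results.

\subsection{Upper bound}\label{s:TEDup}

\begin{lemma}\label{l:TEDup}
Given a grammar $G$, an NFA $\aut$ with $n$ states and a number $k$, one can decide whether $\ed(\lang(G),\lang(\aut))\le k$ in time polynomial in $|G|$, $|\aut|$ and $(k+2)^n$. In particular, $\TED(\PDA,\NFA)$ is in \EXPTIME.
\end{lemma}

\begin{proof}
Build an automaton with $\epsilon$-moves on the pairs $(p,i)$, where $p$ is a state of $\aut$ and $0\le i\le k$. Its transitions are
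\begin{itemize}
\item $(p,i)\xrightarrow{a}(q,i)$, whenever $p\xrightarrow{a}q$ in $\aut$;
\item $(p,i)\xrightarrow{b}(q,i+1)$ for all $b\in\Sigma\cup\{\epsilon\}$ and $i<k$, whenever $q=p$ or $\aut$ has a transition from $p$ to $q$.
\end{itemize}
It starts in the pairs $(p,0)$ with $p$ initial, and accepts in the pairs $(q,i)$ with $q$ final. A transition of the second kind pays for a deletion, a substitution or an insertion, or wastes one unit. So the automaton accepts $w$ iff $\ed(w,\lang(\aut))\le k$.

Apply the subset construction. Because units can be wasted, each reachable subset is upward closed in $i$. It is therefore determined by giving, for each $p$, the least $i$ that occurs with $p$, if any. The resulting DFA has at most $(k+2)^n$ states. Complement it and test whether it shares a word with $G$.
\end{proof}

\subsection{Lower bound}\label{s:TEDlow}

\topic{Intuition.}
A word describes a depth-first tour of a computation tree, by listing the moves done on the way down and undone on the way up. The grammar checks the nesting, and one DFA per tape cell checks the contents of that cell.

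\begin{lemma}\label{l:hard}
There is a simple grammar, with start symbol $S$ and language $L$, for which the following problem is \EXPTIME-hard: given DFA for languages $R_1,\dots,R_\ell$, decide whether $L\subseteq R_1\cup\dots\cup R_\ell$.
\end{lemma}

\begin{proof}
Alternating polynomial space equals \EXPTIME~\cite{CKS81}. So fix a one-tape alternating machine $M$ that accepts an \EXPTIME-complete language in polynomial space. A transition $\tau=(p,a,p',b,d)$ applies in state $p$ to the symbol $a$; it enters $p'$, writes $b$ and moves the head by $d$. Every state is accepting, existential or universal, and we may assume that a universal state has exactly two transitions for each symbol. The \emph{accepted} configurations are defined inductively: those in an accepting state, the existential ones with an accepted successor, and the universal ones with both successors accepted.

The grammar has a letter $f$ and two letters $\tau,\bar\tau$ for each transition $\tau$. Its productions are
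\[
S\to f,\qquad S\to\tau S\bar\tau,\qquad S\to\tau S\bar\tau\,\tau' S\bar\tau'.
\]
There is one production of the second kind for each transition $\tau$ from an existential state. There is one of the third kind for each universal state and symbol, with $\tau,\tau'$ their two transitions. This grammar is simple.

Fix an input of $M$. Let $c_0$ be the initial configuration, and let the head stay in the cells $1,\dots,\ell$, where $\ell$ is polynomial in the input length. We consider only configurations reachable from $c_0$. The \emph{view} $c|_i$ of a configuration $c$ consists of its state, its head position and the content of cell $i$. Let $D_i$ be the partial deterministic automaton on all such triples in which the letter $\tau=(p,a,p',b,d)$ acts by
\[
(p,i,a)\mapsto(p',i+d,b),\qquad (p,h,e)\mapsto(p',h+d,e)\quad(h\ne i),
\]
provided the new position is in $\{1,\dots,\ell\}$. This partial map is injective, and we let $\bar\tau$ act by its inverse. The letter $f$ fixes the triples with an accepting state and is undefined on the others. By induction on derivations, whenever $D_i$ can read a word of $L$, it ends in the state where it began.

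Call a word \emph{valid at $c$} if, for every $i$, the automaton $D_i$ can read it from $c|_i$. The letter $\tau$ is valid at $c$ iff $\tau$ applies to $c$, since the automaton of the scanned cell checks the symbol. In that case $\tau$ leads from $c|_i$ to $\tau(c)|_i$ for every $i$. Consequently, for $w,w'\in L$:
\begin{itemize}
\item $f$ is valid at $c$ iff the state of $c$ is accepting;
\item $\tau w\bar\tau$ is valid at $c$ iff $\tau$ applies to $c$ and $w$ is valid at $\tau(c)$;
\item $\tau w\bar\tau\,\tau'w'\bar\tau'$ is valid at $c$ iff both $\tau w\bar\tau$ and $\tau'w'\bar\tau'$ are.
\end{itemize}
These are the three clauses that define acceptance. Thus some word of $L$ is valid at $c$ iff $c$ is accepted, by induction on the derivation in one direction and on acceptance in the other.

Let $R_i$ be the set of words that $D_i$ cannot read from $c_0|_i$. Adding a sink to $D_i$, as the only final state, gives a DFA for $R_i$ of polynomial size. Then $L\subseteq\bigcup_iR_i$ iff $M$ rejects the input, and \EXPTIME{} is closed under complement.
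\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:TED}]
The upper bounds are Lemma~\ref{l:TEDup}. Hardness in (2) is Lemma~\ref{l:hard}, because the disjoint union of the given DFA is an NFA for $\bigcup_i R_i$.

For (1), take fresh letters $\diamondsuit,1,\dots,\ell$. The source $\diamondsuit L$ has a simple grammar, and the target $T=1R_1\cup\dots\cup\ell R_\ell$ has a DFA of polynomial size. A single edit that turns $\diamondsuit w\in\diamondsuit L$ into a word of $T$ must both remove $\diamondsuit$ and create a letter $i$. So it substitutes $i$ for $\diamondsuit$. Hence $\ed(\diamondsuit L,T)\le1$ iff $L\subseteq\bigcup_iR_i$.
\end{proof}

\section{Finite edit distance from pushdown to regular languages}

\begin{theorem}[\cite{CHIO17}]\label{th:FED}
Let $\class_1\in\{\DPDA,\PDA\}$.
\begin{enumerate}
\item[(1)] For a PDA $\aut_P$ and an NFA $\aut$, the distance $\ed(\lang(\aut_P),\lang(\aut))$ is either infinite or at most exponential in $|\aut_P|+|\aut|$. For every $n$, some DPDA and DFA of size $O(n)$ have a finite distance of at least $2^n$.
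\item[(2)] $\FED(\class_1,\NFA)$ is \EXPTIME-complete.
\item[(3)] $\FED(\class_1,\DFA)$ is \coNP-complete.
\item[(4)] The distance from a PDA to an NFA is computable in exponential time.
\end{enumerate}
\end{theorem}

Section~\ref{s:NFA} proves the criterion and derives (4) and the upper bounds in (1) and (2). Section~\ref{s:DFA} proves the upper bound in (3). Section~\ref{s:FEDlow} proves the three lower bounds.

\subsection{Upper bound for NFA}\label{s:NFA}

Let $G$ be a grammar in normal form for the source, with $N$ non-terminals. Let $\aut$ be the target, with $n$ states. If $\lang(\aut)$ is empty, the distance is $0$ or $\infty$ according to whether $\lang(G)$ is empty. So assume it is not, and delete the states of $\aut$ that lie on no accepting path.

\notion{Components.}
By \emph{components} we mean the strongly connected components of $\aut$, including single states without a loop. Write $K\le K'$ if $K'$ is reachable from $K$. A \emph{topological order} is a word that lists every component exactly once, with $K$ before $K'$ whenever $K<K'$. A word $x$ \emph{blocks} $K$ if no path labelled $x$ lies entirely in $K$. The empty word blocks nothing.

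\notion{Pumps.}
An \emph{$X$-pump} is a pair $(u,v)$ of terminal words with $X\Rightarrow^*uXv$ in $G$; the pair $(\epsilon,\epsilon)$ is allowed. If $(u,v)$ and $(u',v')$ are $X$-pumps, then so is $(uu',v'v)$.

\begin{definition}
The \emph{blocking grammar} $\widehat G$ has the non-terminals and the start symbol of $G$, and its terminals are the components. Its productions are those of $G$ with all letters erased, together with
\begin{align*}
X&\to KX &&\text{if $u$ blocks $K$ for some $X$-pump $(u,v)$,}\\
X&\to XK &&\text{if $v$ blocks $K$ for some $X$-pump $(u,v)$.}
\end{align*}
\end{definition}

\begin{example}
Ignoring normal form, take $S\to aSb\mid c$. Let the target have two states, one with an $a$-loop and one with a $b$-loop, forming components $K_a$ and $K_b$. Then $\widehat G$ generates $K_b^*K_a^*$. For the target $a^*\cup b^*$ the components are incomparable, so $K_bK_a$ is a topological order, and the distance is infinite. For $a^*b^*$ the only topological order is $K_aK_b$, and the distance is $1$.
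\end{example}

We first show that every source word consists, up to a few letters, of a bounded number of sides of pumps.

\begin{lemma}\label{l:cut}
For every $w\in\lang(G)$ there are words $x_1,\dots,x_t$, with $1\le t\le2^{N+1}-2$, such that
\begin{enumerate}
\item[(a)] $x_1\cdots x_t$ is obtained from $w$ by deleting at most $t$ letters;
\item[(b)] $\widehat G$ generates $z_1\cdots z_t$ whenever each $z_i$ is a possibly empty sequence of components blocked by $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a derivation tree of a word $w$, with any root $X$, in which at most $h$ distinct non-terminals occur. We prove the statement with $X$ as start symbol and $h$ in place of $N$, by induction on $h$.

Choose a node labelled $X$ with no other $X$ below it. Then $w=uw'v$, where $w'$ is the yield of that node and $(u,v)$ is an $X$-pump. By definition, $X\Rightarrow^*zXz'$ in $\widehat G$ for every sequence $z$ of components blocked by $u$ and every sequence $z'$ of components blocked by $v$.

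If the production at the node is $X\to a$, as it must be when $h=1$, take the two words $u,v$. At most one letter is deleted, and the production $X\to\epsilon$ of $\widehat G$ gives (b).

If it is $X\to YZ$, then $X$ occurs in neither subtree, so the induction hypothesis applies to both with $h-1$. Take $u$, then the words for the first subtree, then those for the second, and then $v$. These are at most $2+2(2^h-2)=2^{h+1}-2$ words. Property (a) is inherited, and the production $X\to YZ$ of $\widehat G$ gives (b).
\end{proof}

\begin{proposition}\label{p:main}
If $\widehat G$ generates a topological order, then $\ed(\lang(G),\lang(\aut))=\infty$. Otherwise $\ed(\lang(G),\lang(\aut))<2^{N+1}n$.
\end{proposition}

\begin{proof}
\emph{Suppose that $\widehat G$ generates a topological order $K_1\cdots K_m$.}
Let $k\ge1$, and replay the derivation in $G$ with the erased letters restored. Where $K_i$ was produced by $X\to K_iX$ or $X\to XK_i$, use $X\Rightarrow^*u^kXv^k$ for a pump $(u,v)$ that justifies this production. Let $y_i$ be $u$ in the first case and $v$ in the second, so that $y_i$ blocks $K_i$. We obtain a word $w\in\lang(G)$ that contains $y_1^k,\dots,y_m^k$ as disjoint factors, in this order.

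By~\eqref{eq:intact}, every $w'$ with $\ed(w,w')<k$ contains $y_1,\dots,y_m$ as disjoint factors, in this order. No path of $\aut$ reads such a word. Indeed, the index of the current component never decreases along a path. If it is at least $i$ when $y_i$ begins, then it is at least $i+1$ when $y_i$ ends, because $y_i$ blocks $K_i$. After $y_m$ it would exceed $m$. Hence $\ed(w,\lang(\aut))\ge k$, and $k$ was arbitrary.

\smallskip
\emph{Suppose that $\widehat G$ generates no topological order.}
Let $w\in\lang(G)$, and take $x_1,\dots,x_t$ from Lemma~\ref{l:cut}. Start with the set of all components and perform rounds $i=1,\dots,t$:
\begin{quote}
while $x_i$ blocks some minimal element of the current set, remove one such element.
\end{quote}
Let $z_i$ be the sequence removed in round $i$, and let $P_i$ be the set left after that round. A component is removed only after all smaller ones. So if $P_t$ were empty, then $z_1\cdots z_t$ would be a topological order, and $\widehat G$ would generate it by~(b). Therefore $P_1\supseteq\dots\supseteq P_t\ne\emptyset$.

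Choose a minimal element $K_t$ of $P_t$. For $i=t-1,\dots,1$, choose a minimal element $K_i$ of $P_i$ with $K_i\le K_{i+1}$; this is possible since $K_{i+1}\in P_i$. Round $i$ stopped at $P_i$, so $x_i$ does not block $K_i$. That is, $x_i$ labels a path in $K_i$.

Since $K_1\le\dots\le K_t$, we can join these $t$ paths into an accepting path. This takes $t+1$ connecting paths, including one from an initial state and one to a final state, each of length at most $n-1$. Together with (a), we get
\[
\ed(w,\lang(\aut))\le t+(t+1)(n-1)<2^{N+1}n.\qedhere
\]
\end{proof}

As $N$ is polynomial in the size of the source PDA, Proposition~\ref{p:main} gives the upper bound in Theorem~\ref{th:FED}(1). To compute the distance, run Lemma~\ref{l:TEDup} for $k=0,1,\dots,2^{N+1}n$. Output the first $k$ that succeeds, or $\infty$ if none does. Since $(k+2)^n=2^{O(n(N+\log n))}$, the total time is exponential. This proves (4) and the upper bound in (2).

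\subsection{Upper bound for DFA}\label{s:DFA}

\begin{lemma}\label{l:dfa}
If $\aut$ is deterministic, then $\widehat G$ is computable in polynomial time.
\end{lemma}

\begin{proof}
Fix a non-terminal $X$ and a component $K$. Let $U$ be the set of left sides of $X$-pumps; right sides are handled in the same way. The set $U$ contains $\epsilon$ and is closed under concatenation. Say that $u$ \emph{expels} $s\in K$ if the run on $u$ from $s$ leaves $K$ or gets stuck. Thus $u$ blocks $K$ iff it expels every state of $K$.

We claim that some word of $U$ blocks $K$ iff each $s\in K$ is expelled by some word of $U$. One direction is immediate. For the other, take $u\in U$ that expels as many states as possible. Suppose it does not expel $s$, but leads from $s$ to $s'\in K$. Take $u'\in U$ that expels $s'$. Then $uu'\in U$ expels $s$ and every state that $u$ expels, a contradiction.

It remains to test a single state $s$. Add to $G$ a production $X\to\#$ with a fresh letter, and make $X$ the start symbol. The generated words with exactly one $\#$ are the words $u\#v$ for the $X$-pumps $(u,v)$. Test whether this grammar shares a word with $\{u\#v: u,v\in\Sigma^*,\ u\text{ expels }s\}$, which has a DFA with $O(n)$ states.
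\end{proof}

To certify an infinite distance, compute $\widehat G$, guess a topological order, and check that $\widehat G$ generates it. The order has length at most $n$, so the check takes polynomial time. By Proposition~\ref{p:main}, $\FED(\PDA,\DFA)$ is in \coNP.

\subsection{Lower bound}\label{s:FEDlow}

The next three lemmas complete the proof of Theorem~\ref{th:FED}.

\begin{lemma}
For every $n$, some DPDA and DFA of size $O(n)$ have distance $2^{n+1}-1$.
\end{lemma}

\begin{proof}
Take the simple grammar with productions $X_0\to a$ and $X_i\to aX_{i-1}X_{i-1}$ for $1\le i\le n$, and start symbol $X_n$. It generates one word, of length $2^{n+1}-1$. Its DPDA has a constant number of states and $O(n)$ transitions, each pushing at most two symbols. Take $\{\epsilon\}$ as the target.
\end{proof}

\begin{lemma}
$\FED(\DPDA,\NFA)$ is \EXPTIME-hard.
\end{lemma}

\begin{proof}
We repeat a counterexample, as in~\cite{CHIO17}. Take $L$ and $R=\bigcup_iR_i$ from Lemma~\ref{l:hard}, and fresh letters $\#$ and $\$$. The source $(\#L)^*\$$ has a simple grammar, with a new start symbol $Z$ and productions $Z\to\#SZ$ and $Z\to\$$. The target $(\#R)^*\$$ has an NFA of polynomial size.

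If $L\subseteq R$, the distance is $0$. Otherwise let $w\in L\setminus R$. The source word $(\#w)^{2k}\$$ contains $k$ disjoint occurrences of $\#w\#$, and no target word contains one. By~\eqref{eq:intact}, the distance is at least $k$ for every $k$.
\end{proof}

The last bound is due to Benedikt, Puppis and Riveros~\cite{BPR13}; we include a reduction for completeness. It applies to DPDA sources, since a DFA is a DPDA that ignores its stack.

\begin{lemma}
$\FED(\DFA,\DFA)$ is \coNP-hard.
\end{lemma}

\begin{proof}
We reduce from unsatisfiability of a CNF formula with $r$ variables and clauses $c_1,\dots,c_s$. The letters are the literals and the numbers $1,\dots,s$. The source consists of the words $\lambda_1^{e_1}\cdots\lambda_r^{e_r}$, where $\lambda_i$ is a literal of the $i$-th variable and $e_i\ge1$. The target consists of the words $jw$, where $1\le j\le s$ and $w$ is a word of literals not in $c_j$. These languages have partial DFA with $2r+1$ and $s+1$ states, respectively.

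If the formula is unsatisfiable, each source word avoids the literals of some clause $c_j$. Inserting $j$ in front repairs it, so the distance is at most $1$. If the assignment $\lambda_1,\dots,\lambda_r$ satisfies the formula, then for every $j$ the word $\lambda_1^k\cdots\lambda_r^k$ contains $k$ occurrences of a literal of $c_j$. By~\eqref{eq:intact}, its distance to the target is at least $k$, for every $k$.
\end{proof}

\section{Conclusions}

The distance from a context-free language to a regular one is infinite exactly when the source can block all components of the target, arbitrarily often, in one topological order. This criterion is the same for DFA and NFA; determinism is used only to compute the blocking grammar quickly. It also shows that $\FED(\PDA,\DFA)$ is solvable in polynomial time when the components of the target are linearly ordered, as there is then nothing to guess. We have not revisited the further results of~\cite{CHIO17} on parameterized complexity and on pushdown targets.

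\end{document}
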